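# Universal resonances attached to the Efimov trimers of $N$ bosons and a heavy particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in $\mathbb R^3$, each interacting with one particle of mass $M$ through a short-range potential with infinite scattering length. Two bosons and the heavy particle form infinitely many Efimov trimers, with energies $E_n$. For every $N\ge3$ and every sufficiently large $M$, we prove that each trimer is accompanied by a resonance $z_n$ of the $(N+1)$-body Hamiltonian, and that $z_n/|E_n|$ converges to a constant independent of the potential. Thus the three-body parameter determines these states, and no further parameter enters. For $N=3$ there are at least two such tetramers for each trimer. As $M\to\infty$ the constants tend to eigenvalues of an explicit point-interaction Hamiltonian, and their imaginary parts are exponentially small.

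## 1. Introduction

Three particles in dimension three have infinitely many bound states when no pair is bound and at least two pairs have a zero-energy resonance. This is the Efimov effect [Ef]. The energies of these trimers behave like $-E_*e^{-2\pi n/s_0}$, where $s_0$ is fixed by the masses and the statistics. The potentials enter only through $E_*$, the three-body parameter.

A central prediction of few-body physics is that the same parameter governs larger systems (see [NE] for a review). Each trimer should be accompanied by states of four, five or more particles, whose energies are universal multiples of the trimer energy. Numerical work on identical bosons found two tetramers for each trimer [PHM, HP, SDG, De], as well as larger clusters [St]. Tetramers have been observed [Fe], while the need for an independent four-body parameter has been debated [Ha]. The analogous states of bosons resonant with an impurity were computed in [YELP, Bl].

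These states are expected to be resonances. Apart from those attached to the lowest trimer, they lie in the continuous spectrum and can decay into a deeper trimer and free particles.

On the mathematical side, the three-body effect was proved by Yafaev [Ya], and the counting asymptotics by Sobolev [So] and Tamura [Ta]. Minlos and Faddeev [MF] had found the geometrical law for a zero-range Hamiltonian that is unbounded from below. Fermi, Ferretti and Teta [FFT] proved it for a lower bounded one with a three-body hard core; see also [BFT]. Results for more than three particles, such as [Wa, Gr, BBV], concern the spectrum below the lowest threshold.

To our knowledge, neither the existence nor the universality of the states attached to excited trimers has been proved for any system. Variational methods do not reach them, and the number of open decay channels grows with $n$.

Our aim is to prove both statements, for any number of bosons resonant with a sufficiently heavy particle. We use ordinary local pair potentials and no three-body force. For a Gaussian potential this is Model I of [Bl].

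We now fix the notation. The bosons have mass $1$ and do not interact with each other. Let $\mathbf y_j$ be the position of the $j$-th boson relative to the heavy particle, and let $\mathbf p_j=-i\nabla_{\mathbf y_j}$. In the center-of-mass frame and in suitable units, the Hamiltonian is
$$H_N=\sum_{j=1}^N\big(\mathbf p_j^2+V(\mathbf y_j)\big)+2\varepsilon\sum_{i<j}\mathbf p_i\cdot\mathbf p_j,\qquad \varepsilon=\frac1{M+1}.\tag{1.1}$$
We work in $L^2(\mathbb R^{3N})$ and restrict to symmetric functions when counting states. We call $V$ *admissible* if the following conditions hold.

* $V(\mathbf y)=v(|\mathbf y|)$, where $v$ is real on $(0,\infty)$ and analytic in a sector around this half-line, with $|v(r)|\le C(1+|r|)^{-5}$ there.
* $-\Delta+V\ge0$, and the solution of $u''=vu$ that tends to $1$ at infinity vanishes at $r=0$.

An example is the Gaussian well at its critical depth. The negative eigenvalues of $H_2$ are denoted by $E_1\le E_2\le\dots$. The exponent $s_0$ is the positive root of
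$$s\cosh\frac{\pi s}2\,\sin2\vartheta=2\sinh(\vartheta s),\qquad\sin\vartheta=\varepsilon,\tag{1.2}$$
so that $s_0=\frac{4}{\sqrt3\,\pi}\varepsilon+O(\varepsilon^3)$.

Let $U_\theta f(\mathbf y)=e^{3\theta/2}f(e^\theta\mathbf y)$, acting in each variable. Let $H_N^\theta$ be (1.1) with $V$ replaced by $V_\theta(\mathbf y)=e^{2\theta}V(e^\theta\mathbf y)$. Then $H_N(\theta)=e^{-2\theta}H_N^\theta$ is the analytic continuation of $U_\theta H_NU_\theta^{-1}$.

We use the Balslev–Combes theorem ([BC], [RS, §XIII.10]). For small $\varphi>0$, the spectrum of $H_N(i\varphi)$ consists of the discrete eigenvalues of $H_N$, with their multiplicities, and of a subset of the sector $\{-2\varphi\le\arg(z-\Sigma)\le0\}$, where $\Sigma=\inf\sigma_{\rm ess}(H_N)$. The discrete eigenvalues of $H_N(i\varphi)$, real or not, are the *resonances* of $H_N$. They are locally independent of $\varphi$, and we count them with algebraic multiplicity.

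In Section 2 we introduce a limit Hamiltonian for $M=\infty$ and state the results. Its spectrum is analysed in Section 3. In Section 4 we describe the three-body $T$-matrix at all energy scales. In Section 5 we insert it into the Faddeev equations and prove the main theorems. Appendix A contains the one-particle estimates, and Appendix B evaluates three integrals.

## 2. Formulation of the main results

We begin with a heuristic argument. For $\varepsilon=0$ the bosons are independent, and a slow boson in the $s$-wave behaves like a particle on a half-line with a Neumann condition. This one-dimensional picture of a static impurity appears in [YSLP]. Two bosons therefore move in a quarter plane. There the recoil term of (1.1) produces a weak inverse-square attraction, whose bound states are very far apart on a logarithmic scale. Near one of them, the attraction should act as a two-dimensional point interaction.

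To define the resulting operator we pass to momentum space. Put
$$k=|\mathbf p|,\qquad K=\sum_jk_j^2,\qquad R_0(z)=(K-z)^{-1}.$$
Let $\Pi$ be the projection of $L^2(\mathbb R^3)$ onto radial functions. We identify its range with $L^2(\mathbb R_+,dk)$ through $f\mapsto\sqrt{4\pi}\,kf$, and set
$$\gamma_0f=\int_0^\infty(\Pi f)(k)\,dk.$$
The letters $a,b$ denote pairs of bosons. Let $\gamma_a$ apply $\gamma_0$ in both variables of $a$, and let $K_a=\sum_{l\notin a}k_l^2$. On the space of charges $\xi=(\xi_a)\in\bigoplus_aL^2(\mathbb R^{3(N-2)})$ define
$$\Gamma_N(z)_{ab}=\delta_{ab}\,\frac\pi4\log(K_a-z)-\mathsf G(z)_{ab},\qquad \mathsf G(z)_{ab}=(1-\delta_{ab})\,\gamma_aR_0(z)\gamma_b^*.\tag{2.1}$$
The *limit Hamiltonian* $\mathsf H_N$ is defined by the Krein formula
$$(\mathsf H_N-z)^{-1}=R_0(z)+\sum_{a,b}R_0(z)\gamma_a^*\,\big(\Gamma_N(z)^{-1}\big)_{ab}\,\gamma_bR_0(z).\tag{2.2}$$
It has no parameters. The construction is of the type used for planar particles in [DFT]. For $N=3$ it describes a star-shaped leaky wire, as in [EK].

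**Theorem 2.1** (Spectrum of the limit Hamiltonian). *Formula (2.2) defines a self-adjoint operator bounded from below. Let $\omega_N=\inf\sigma(\mathsf H_N)$, so that $\omega_2=-1$.*

*(i) For $N\ge3$, the spectrum of $\mathsf H_N$ in $(-\infty,\omega_{N-1})$ is discrete and non-empty. The eigenvalue $\omega_N$ is simple and has a symmetric eigenfunction.*

*(ii) $\mathsf H_3$ has at least two eigenvalues below $-1$ with symmetric eigenfunctions.*

Each of these eigenvalues produces an infinite sequence of resonances of (1.1).

**Theorem 2.2** (Universal resonances). *Let $N\ge3$ and let $V$ be admissible. Let $\omega<\omega_{N-1}$ be an eigenvalue of $\mathsf H_N$, of multiplicity $\mathfrak m\ge1$ on symmetric functions. There are a disc $D$ centered at $\omega$ and constants $M_0,c,C>0$ such that the following holds for $M\ge M_0$.*

*(i) For every $n\ge1$, the bosonic operator $H_N$ has exactly $\mathfrak m$ resonances $z_{n,1},\dots,z_{n,\mathfrak m}$ in the disc $|E_n|D$. For $n=1$ they are discrete eigenvalues of $H_N$.*

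*(ii) There are numbers $\lambda_j(M)$ such that, after a suitable ordering,*
$$\Big|\frac{z_{n,j}}{|E_n|}-\lambda_j(M)\Big|\le Ce^{-cnM},\qquad|\lambda_j(M)-\omega|\le\frac CM,\qquad|\operatorname{Im}\lambda_j(M)|\le Ce^{-cM}.$$
*Moreover, $z_{n+1,j}/z_{n,j}\to e^{-2\pi/s_0}$ as $n\to\infty$.*

*(iii) The numbers $\lambda_j(M)$ are universal: any two admissible potentials give exactly the same numbers for all sufficiently large $M$.*

The operator $H_N^\ell$, $\ell\in\mathbb R$, has interactions of range $e^{-\ell}$. Our last result concerns the limit of zero range at fixed trimer energy.

**Theorem 2.3** (Zero-range limit). *Let $N\ge3$, let $V$ be admissible and let $M$ be sufficiently large. Along the sequence $\ell=-\frac12\log|E_n|$, the resolvents $(H_N^\ell-w)^{-1}$ converge weakly for every non-real $w$. The limit is universal in the sense of Theorem 2.2(iii).*

**Remark 2.4.** The threshold $M_0$ depends on $N$, $V$ and $\omega$, and the method does not cover a system made only of identical bosons. We do not prove that the widths are non-zero. Nor do we prove that the limit in Theorem 2.3 is the resolvent of a self-adjoint operator.

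## 3. Analysis of the limit Hamiltonian

The following weights are used throughout the paper. For $a=\{i,j\}$ put
$$\kappa=(1+K)^{1/2},\quad A_a=(1+K_a)^{1/2},\quad\mu_a=\min(k_i,k_j),\quad\Phi_a=\frac1\kappa\Big(\frac\kappa{\mu_a}\Big)^{1/8}\Big(\frac{A_a}\kappa\Big)^{1/16}.$$
Let $\hat\gamma_a=\gamma_a\Phi_a$ and $\hat\gamma=\operatorname{diag}(\hat\gamma_a)$, and define the matrix of multiplication operators
$$\mathcal G(z)_{ab}=(1-\delta_{ab})\,\Phi_a^{-1}R_0(z)\Phi_b^{-1}.$$

**Lemma 3.1.** *The operators $\hat\gamma_a$ are bounded. Locally uniformly in $z\notin[0,\infty)$,*
$$|\mathcal G_{ab}|\le C\Big(\frac{A_aA_b}{\kappa^2}\Big)^{1/16}\le C\min\Big(\frac{A_a}{A_b},\frac{A_b}{A_a}\Big)^{1/16},\qquad|\Phi_a^{-1}R_0|\le\frac C{A_a}.\tag{3.1}$$

*Proof.* The integral $\int_{\mathbb R_+^2}\Phi_a^2\,dk_i\,dk_j$ is finite, and by scaling it does not depend on $A_a$. If $a\ne b$, each pair has an index outside the other, so $\mu_a\le A_b$ and $\mu_b\le A_a$. Together with $A_a,\mu_a\le\kappa$, this gives (3.1). ∎

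*Proof of Theorem 2.1.* The operator $\mathsf G=\hat\gamma\mathcal G\hat\gamma^*$ is bounded, and by scaling its norm is constant for $z<0$. Hence $\Gamma_N(z)$ is positive definite for large negative $z$. From $\int_{\mathbb R_+^2}(|k|^2+t)^{-2}dk=\pi/(4t)$ we get
$$\Gamma_N(z)_{ab}-\Gamma_N(z')_{ab}=-(z-z')\,\gamma_aR_0(z)R_0(z')\gamma_b^*.\tag{3.2}$$
So the right side of (2.2) satisfies the resolvent identity. For large negative $z$ it is self-adjoint and at least $R_0(z)$, hence injective. It is therefore the resolvent of a lower bounded self-adjoint operator.

The map $\xi\mapsto\sum_a\gamma_a^*\xi_a$ is injective. Indeed, average the two variables of $a$ over $[0,L]$ and test in the others against a function of compact support. This returns $\xi_a$ up to $O(L^{-1/2})$. By (3.2), $\Gamma_N(z)$ is then strictly decreasing in $z<0$.

The Birman–Schwinger principle thus applies as long as the essential spectrum of $\Gamma_N(z)$ is positive. In that range the spectrum of $\mathsf H_N$ is discrete, its eigenspaces correspond to $\ker\Gamma_N(z)$, and the number of eigenvalues below $z$ is the number of negative eigenvalues of $\Gamma_N(z)$. The same holds on symmetric functions.

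For $z<-1$ let $\mathsf L$ be the diagonal part of $\Gamma_N(z)$, and put $B_N(z)=\mathsf L^{-1/2}\mathsf G\,\mathsf L^{-1/2}$. We argue by induction, assuming that $\sup\sigma(B_{N-1}(z))<1$ for $z<\omega_{N-1}$ and that $\ker\Gamma_{N-1}(\omega_{N-1})$ contains a positive charge $\xi$, radial in every variable. This is true for $N=3$, since $\Gamma_2(z)=\frac\pi4\log(-z)$.

*1) The essential spectrum.* Let $\mathfrak A$ be the $C^*$-algebra on $L^2(\mathbb R^3)$ generated by the compact operators and the functions $f(k)$, $f\in C[0,\infty]$. Embed each charge space in $L^2(\mathbb R^{3N})$ by inserting a fixed unit vector in the two missing variables.

In the entry $B_N(z)_{ab}$ we may cut off large $A_a$ and $A_b$ with a small error in norm, since $\mathsf L^{-1/2}$ vanishes at infinity. By (3.1) we may then cut off large $\kappa$. The Stone–Weierstrass theorem now shows that this entry is a norm limit of sums of elementary tensors. Their factors have rank one for $l\in a\cup b$, and are functions of $k_l$ otherwise. Thus $B_N(z)$ is a matrix over $\mathfrak A^{\otimes N}$.

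Consider the homomorphisms that kill the compact operators in one factor $l$ and evaluate at $k_l=k\in[0,\infty]$. Their common kernel consists of the compact operators, and they send $B_N(z)$ to $B_{N-1}(z-k^2)\oplus0$. For $z<\omega_{N-1}$ we conclude that $\sup\sigma_{\rm ess}(B_N(z))<1$. Hence the essential spectrum of $\Gamma_N(z)$ is positive.

*2) Binding.* Let $f_L=L\,\mathbf 1_{[0,1/L]}$. Define a trial charge by $\xi'_a=\xi_a\otimes f_L(k_N)$ if $N\notin a$, and $\xi'_a=t\rho_a$ if $N\in a$. Here the $\rho_a\ge0$ are fixed, non-zero, radial and of compact support.

The pairs that do not contain $N$ contribute
$$\int f_L(k)^2\langle\xi,\Gamma_{N-1}(\omega_{N-1}-k^2)\xi\rangle\,dk\le C\int f_L^2k^2\,dk\le C/L.$$
Since $R_0$ is a positive multiplier and $\int f_L=1$, the cross terms are at most $-ct$, uniformly in $L\ge1$. Hence
$$\langle\xi',\Gamma_N(\omega_{N-1})\xi'\rangle\le C/L-ct+Ct^2,$$
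which is negative for small $t$ and large $L$. By continuity in $z$, we get $\omega_N<\omega_{N-1}$.

*3) Simplicity.* Where some variable $l$ is non-radial, $B_N(\omega_N)$ is a direct integral of the operators $B_{N-1}(\omega_N-k_l^2)$, whose spectra stay below $1$. On radial charges it preserves positivity. It is also irreducible, because $\mathsf G_{ab}$ has a strictly positive kernel in the variables of $a\cup b$. By the Perron–Frobenius theorem, its top eigenvalue $1$ is simple, with a positive eigenvector. This eigenvector is then symmetric. The induction and the proof of (i) are complete.

*4) The second eigenvalue for $N=3$.* On symmetric radial charges, the form of $\Gamma_3(-1)$ is a positive multiple of
$$\mathcal Q[\xi]=\int_0^\infty\log(1+k^2)\,|\xi(k)|^2dk-4\int_0^\infty\!\!\int_0^\infty\frac{\overline{\xi(k)}\,\xi(k')}{\sqrt{1+k^2+k'^2}}\,dk\,dk'.$$
Take $\xi_*=\mathbf 1_{[0,5]}+\mathbf 1_{[0,20]}$. By Appendix B, $\mathcal Q[\xi_*]<-161$, and as $L\to\infty$
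$$\mathcal Q[f_L]\to-4,\qquad\mathcal Q[f_L,\xi_*]\to-4\int\frac{\xi_*\,dk}{\sqrt{1+k^2}}\in(-25,0).$$
Since $4\cdot161>25^2$, the form is negative definite on the span of $f_L$ and $\xi_*$ for large $L$. This persists for $z$ slightly below $-1$, which proves (ii). ∎

## 4. The three-body $T$-matrix

We first diagonalize $h_\theta=-\Delta+V_\theta$, so that the recoil becomes the only interaction. Let $\Delta_m$, $m\in\mathbb Z$, be the projection onto $2^m\le k<2^{m+1}$. Note that $\|\gamma_0\Delta_m\|=2^{m/2}$. Write $\eta=e^{-\operatorname{Re}\theta}$. The following lemma is proved in Appendix A.

**Lemma 4.1.** *There are $\varphi_0\in(0,\pi/8)$ and a bounded analytic family of operators $\Omega_\theta$, $|\operatorname{Im}\theta|\le\varphi_0$, mapping $H^2(\mathbb R^3)$ onto itself, such that*
$$\Omega_\theta^{-1}=\Omega_{\bar\theta}^*,\qquad h_\theta\Omega_\theta=\Omega_\theta k^2,\qquad\Omega_{\theta+\ell}=U_\ell\Omega_\theta U_\ell^{-1}\quad(\ell\in\mathbb R).$$
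*As $\ell\to+\infty$, $\Omega_\ell$ tends strongly to a unitary operator $\Omega_\infty$ independent of $V$.*

*Put $\mathbf q_\theta=\Omega_\theta^{-1}\mathbf p\,\Omega_\theta$. There are functions $\mathbf u_\theta$ with $\|\Delta_m\mathbf u_\theta\|\le C2^{m/2}$, and blocks $\Delta_m\mathbf q_\infty\Delta_{m'}$ independent of $V$ and $\theta$, such that*
$$\|\Delta_m(\mathbf q_\theta-\mathbf u_\theta\gamma_0)\Delta_{m'}\|\le C2^{m'}\qquad(m\ge m'),\tag{4.1}$$
$$\|\Delta_m(\mathbf q_\theta-\mathbf q_\infty)\Delta_{m'}\|\le C2^{(m+m')/2}\big(\eta2^{\max(m,m')}\big)^{1/2}\qquad(m,m'\in\mathbb Z).\tag{4.2}$$

Since $\mathbf q_\theta^*=\mathbf q_{\bar\theta}$, every block of $\mathbf q_\theta$ is $O(2^{(m+m')/2})$. Conjugation by $\Omega_\theta^{\otimes N}$ turns $H_N^\theta$ into
$$K+\sum_aW_{\theta,a},\qquad W_{\theta,\{i,j\}}=2\varepsilon\,\mathbf q_\theta^{(i)}\cdot\mathbf q_\theta^{(j)}.\tag{4.3}$$

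In the rest of this section $N=2$, and we drop the index $a$. For $z\notin\sigma(H_2^\theta)$ the $T$-matrix is
$$t_\theta(z)=W_\theta-W_\theta(K+W_\theta-z)^{-1}W_\theta:\ H^2\to L^2.$$
In the half-plane $\operatorname{Re}z<0$ the only excluded points are $e^{2\theta}E_n$. For a family of operators or vectors we write $F^\#(z,\theta)=F(\bar z,\bar\theta)^*$. Then $W^\#=W$ and $t^\#=t$.

Put $\phi=\kappa^{-1}(\kappa/\mu)^{1/8}$, and define the mutually dual spaces $X_\delta$ and $Y_\delta$ by
$$\|f\|_{X_\delta}=\|\kappa^\delta\phi^{-1}f\|,\qquad\|F\|_{Y_\delta}=\|\kappa^{-\delta}\phi F\|.$$
For $0<\delta\le1$ we have $H^2\subset X_\delta$ and $\gamma^*\in Y_\delta$. Moreover, $R_0:Y_\delta\to X_{-\delta}$ and $R_0^2:Y_\delta\to X_\delta$ are bounded. We abbreviate $X=X_{1/16}$ and $Y=Y_{1/16}$; their weights are $\Phi^{-1}$ and $\Phi$. Finally, let
$$\chi(z)=-\frac{4z}\pi R_0(z)^2\gamma^*\in H^2,\qquad\tau(z,\theta)=\chi^\#t_\theta(z)\chi.$$
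The normalization gives $\gamma\chi=1$.

The next lemma reduces the non-perturbative part of $t$ to the scalar $\tau$. From now on, $O(\cdot)$ is uniform in $\theta$ and in small $\varepsilon$.

**Lemma 4.2.** *Let $z$ range over a compact subset of $\{\operatorname{Re}z<0\}$, and let $\varepsilon$ be small. There are analytic families $\psi_\theta(z)\in Y$ and $S_\theta(z):X\to Y$ such that*
$$t_\theta=\tau\,\psi_\theta\psi_\theta^\#+\psi_\theta(S_\theta\chi)^\#+S_\theta,\qquad\psi_\theta=\gamma^*+O(\varepsilon),\qquad S_\theta=O(\varepsilon).\tag{4.4}$$
*They differ by $O(\varepsilon\eta^{1/32})$ from families $\psi_\infty(z)$ and $S_\infty(z)$ independent of $V$ and $\theta$. Also, $\|W_\theta\|_{X\to Y}=O(\varepsilon)$.*

*Proof.* *1) Block estimates.* For $m=(m_1,m_2)\in\mathbb Z^2$ put
$$j(m)=\max(m_1,m_2,0),\qquad d(m)=j(m)-\min(m_1,m_2).$$
Let $P_j$ be the sum of $\Delta_{m_1}\otimes\Delta_{m_2}$ over $j(m)=j$. On the block $m$ we have $\kappa\asymp2^{j(m)}$ and
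$$2^{(m_1+m_2)/2}\phi\le C2^{-3d(m)/8}.$$
At most $2d+2$ blocks have given values of $j$ and $d$.

Put $u=2\varepsilon\,\mathbf u_\theta^{(1)}\cdot\mathbf u_\theta^{(2)}$. Summing over blocks gives
$$\|P_j\phi W\phi P_l\|\le C\varepsilon,\qquad\|P_j\phi u\|\le C\varepsilon,\qquad\|\gamma\phi P_l\|\le C.$$
In particular, $W:X_\delta\to Y_\delta$ is $O(\varepsilon)$ for every $\delta>0$.

Now let $j(m)=j$ and $j(m')=l$. Then $m_i-m_i'\ge j-l-d(m)$ for $i=1,2$. If this number is positive, we apply (4.1) to both factors; otherwise we use the trivial bound. In either case, the $(m,m')$ block of $\phi(W-u\gamma)\phi$ has norm at most
$$C\varepsilon\,2^{-(j-l-d(m))/4}\,2^{-3(d(m)+d(m'))/8}.$$
Summing, and taking adjoints, we obtain for all $j,l$
$$\|P_j\phi(W-u\gamma)\phi P_l\|+\|P_l\phi(W-\gamma^*u^\#)\phi P_j\|\le C\varepsilon2^{-(j-l)/4}.\tag{4.5}$$

*2) A subtraction.* Let $W'=W-\gamma^*\chi^\#W$. We have $\|P_i\phi^{-1}\chi\|\le C4^{-i}$ and $\chi^\#\gamma^*=1$. So (4.5) gives
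$$\|(\chi^\#W-u^\#)\phi P_l\|\le C\varepsilon2^{-l/4}.$$
The term $\gamma^*u^\#$ therefore cancels in $W'$, and
$$\|P_j\phi W'\phi P_l\|\le C\varepsilon2^{-(l-j)_+/4}.\tag{4.6}$$
By Schur's test, $W':X_{-\delta}\to Y_\delta$ is $O(\varepsilon)$ for $0<\delta<1/4$.

Define $W'_\infty$ in the same way from $\mathbf q_\infty$. By (4.2),
$$\|P_j\phi(W'_\theta-W'_\infty)\phi P_l\|\le C\varepsilon\big(\eta2^{\max(j,l)}\big)^{1/2}.$$
In particular, $W'_\infty$ also satisfies (4.6). Take the geometric mean of the last bound and (4.6), with weights $1/16$ and $15/16$. Schur's test then gives
$$\|W'_\theta-W'_\infty\|_{X_{-1/32}\to Y}\le C\varepsilon\eta^{1/32}.\tag{4.7}$$

*3) Conclusion.* The Neumann series for $\mathcal N=(1+W'R_0)^{-1}$ converges on both $Y_{1/32}$ and $Y$. Put $\psi=\mathcal N\gamma^*$ and $S=\mathcal NW'$, also for $\theta=\infty$. The stated bounds follow from (4.6), (4.7) and the resolvent identity.

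On $H^2$ we have $t=W-WR_0t$, so $t$ takes values in $Y_{1/32}$. Applying $1-\gamma^*\chi^\#$ to this equation gives
$$(1+W'R_0)t=\gamma^*\chi^\#t+W',\qquad\text{that is,}\qquad t=\psi\,\chi^\#t+S.$$
Hence $t\chi=\tau\psi+S\chi$. Substituting $\chi^\#t=(t\chi)^\#$ yields (4.4). ∎

By scaling and analytic continuation, $\tau$ depends on one variable only:
$$\tau(z,\theta)=g\big(\log(-z)-2\theta\big),\qquad g(x)=\tau(-e^x,0).\tag{4.8}$$
We show that $g$ solves a Riccati equation. Flow equations of this kind are familiar from the physical description of the Efimov effect as a limit cycle [BHK, MFSW].

**Lemma 4.3.** *Fix $d_0>0$ and let $\varepsilon$ be small. There is an arithmetic sequence $x_n=x_1-2\pi(n-1)/s_0$, $n\in\mathbb Z$, with $x_1\le-c/\varepsilon$ and $x_0\ge c/\varepsilon$, such that the following holds.*

*(i) The eigenvalues $E_n$ are simple, have symmetric eigenfunctions, and satisfy $\big|\log|E_n|-x_n\big|\le Ce^{-cn/\varepsilon}$.*

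*(ii) Let $|\operatorname{Im}x|\le\varphi_0$. If $\operatorname{Re}x\ge0$, then $g(x)=O(\varepsilon)$. If $\operatorname{Re}x\le0$ and $|x-x_n|\ge d_0$ for all $n$, then*
$$|g(x)-g_\infty(x-x_1)|\le C\varepsilon e^{\nu\operatorname{Re}x},\qquad g_\infty(x)=-\frac1{2\alpha_2^\infty}\Big(s_0\cot\frac{s_0x}2+\alpha_1^\infty\Big).\tag{4.9}$$
*Here $\nu=1/200$, and the real constants $\alpha_2^\infty=\pi/4+O(\varepsilon)$ and $\alpha_1^\infty=O(\varepsilon)$ do not depend on $V$.*

*Proof.* *1) Poles.* At an eigenvalue with eigenprojection $\mathcal P$, the residue of $t$ is $W\mathcal PW$. Its rank is the multiplicity, since $W$ is injective on the eigenspace. By (4.4), the multiplicity is one, $\tau$ has a pole, and the eigenfunction is a multiple of the symmetric function $R_0\psi$. Hence the poles of $g$ are exactly the points $\log|E_n|$.

From now on take $z=-1$ and $\theta=-x/2$. If $\operatorname{Re}x\ge0$, then $V_\theta$ is uniformly bounded. So $\Omega_\theta$ is uniformly bounded on $H^2$, and $W:H^2\to L^2$ is $O(\varepsilon)$. The Born series gives $g(x)=O(\varepsilon)$.

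*2) The flow equation.* Since $\partial_zt=-tR_0^2t$,
$$\partial_z\tau=(\partial_z\chi)^\#\,t\chi+(t\chi)^\#\,\partial_z\chi-(t\chi)^\#R_0^2\,t\chi.$$
Insert $t\chi=\tau\psi+S\chi$, and use $\gamma\,\partial_z\chi=0$ and $\gamma R_0(-1)^2\gamma^*=\pi/4$. We obtain
$$g'=\alpha_2g^2+\alpha_1g+\alpha_0,\qquad\alpha_2=\frac\pi4+O(\varepsilon),\qquad\alpha_1,\alpha_0=O(\varepsilon).$$
The coefficients are analytic in $x$, and real for real $x$. By Lemma 4.2 they differ by $O(\varepsilon e^{\operatorname{Re}x/64})$ from real constants $\alpha_i^\infty$, which depend only on $\varepsilon$.

Thus $g=y_1/y_2$, where
$$y'=\mathsf A(x)y,\qquad\mathsf A=\begin{pmatrix}\alpha_1/2&\alpha_0\\-\alpha_2&-\alpha_1/2\end{pmatrix},\qquad y(0)=(g(0),1).$$
The limiting matrix satisfies $\mathsf A_\infty^2=-s^2/4$, with $s^2=4\alpha_2^\infty\alpha_0^\infty-(\alpha_1^\infty)^2=O(\varepsilon)$. Hence
$$\|e^{\pm x\mathsf A_\infty}\|\le C(1+|x|)e^{C\sqrt\varepsilon|x|}.$$
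Gronwall's inequality for $e^{-x\mathsf A_\infty}y$ gives a real solution $y^\infty$ of the limiting system with
$$y(x)=y^\infty(x)+O\big(\varepsilon e^{2\nu\operatorname{Re}x}\big)\qquad(\operatorname{Re}x\le0).\tag{4.10}$$

*3) Identification of $s$.* The function $y_2^\infty$ is a non-zero solution of $y''=-s^2y/4$. If $s^2\le0$, it dominates the error in (4.10) as $x\to-\infty$, so $H_2$ has finitely many negative eigenvalues. If $s^2>0$, Rouché's theorem shows that the number of eigenvalues below $z$ is asymptotic to $\frac{s}{2\pi}\big|\log|z|\big|$ as $z\to0^-$, where $s>0$.

Since $s$ does not depend on $V$, we may compute it for the critical Gaussian well. Sobolev's theorem [So, Theorem 3.1] applies to bounded non-positive pair potentials that are $O(|\mathbf y|^{-b})$ with $b>3$. It assumes that all pair Hamiltonians are non-negative, that two are resonant, and that the third is resonant or regular at zero. It states that the number of eigenvalues below $z$ is asymptotic to
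$$\frac{|\log|z||}{4\pi}\int_{\mathbb R}n(\sigma)\,d\sigma,$$
where $n(\sigma)$ counts the eigenvalues above $1$ of an explicit operator on the sphere.

For our masses and small $\varepsilon$, the only eigenvalue of that operator which can exceed $1$ is the $s$-wave eigenvalue
$$\frac{2\sinh(\vartheta\sigma)}{\sigma\sin2\vartheta\,\cosh(\pi\sigma/2)}.$$
The others are negative or $O(\varepsilon)$. By (1.2) the integral is $2s_0$, and so $s=s_0\asymp\varepsilon$.

*4) Uniform bounds.* We have $y_2^\infty(0)=1+O(\varepsilon)$ and $(y_2^\infty)'(0)=O(\varepsilon)$. Hence
$$y_2^\infty(x)=C_0\sin\frac{s_0(x-x_1)}2,\qquad|C_0|\asymp1,$$
and all zeros $x_n$ are at distance at least $c/\varepsilon$ from $0$. We let $x_1$ be the largest negative zero. The limiting system gives $y_1^\infty/y_2^\infty=g_\infty(x-x_1)$.

Let $\rho(x)=\min_n|x-x_n|$. For $\operatorname{Re}x\le0$ and $\rho(x)\ge d_0$,
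$$|y_2^\infty(x)|\ge c\varepsilon\rho(x),\qquad e^{\nu\operatorname{Re}x}\le C\varepsilon\rho(x).$$
For the second inequality, note that $\rho\ge c/(2\varepsilon)$ if $\operatorname{Re}x\ge-c/(2\varepsilon)$, while otherwise the left side is exponentially small in $1/\varepsilon$. So the error in (4.10), divided by $|y_2^\infty|$, is $O(\varepsilon e^{\nu\operatorname{Re}x})$. This proves (4.9).

By Rouché's theorem, $y_2$ has one zero near each $x_n$, $n\ge1$, and no others. By (4.10) this zero is within $O(e^{2\nu x_n})$ of $x_n$, which proves (i). ∎

## 5. Resonances in the unitary limit

Fix $N$, $V$ and $\omega$ as in Theorem 2.2. By Section 3 and the analytic Fredholm theorem, there is a small closed disc $D'$ centered at $\omega$ such that $\Gamma_N(w)$ is invertible on $D'\setminus\{\omega\}$. We also require $\operatorname{Re}w<-1$ and $|\arg(-w)|<\varphi_0$ on $D'$.

For $0\le\varphi<\varphi_0/2$ and $w\in\partial D'$ put
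$$z=e^{2i\varphi}w,\qquad R_0=R_0(z),\qquad\mathcal G=\mathcal G(z),\qquad L_a=\log(e^{-2i\varphi}K_a-w).$$
Then
$$\operatorname{Re}L_a\ge c>0,\qquad|\operatorname{Im}L_a|\le\varphi_0,\qquad L_a=2\log A_a-2i\varphi+O(A_a^{-2}).\tag{5.1}$$
For a bounded diagonal matrix $T=\operatorname{diag}(T_a)$ such that $1+T\mathcal G$ is invertible, define
$$\mathcal R[T]=e^{2i\varphi}\Big(R_0-\sum_{a,b}R_0\Phi_a^{-1}\big[(1+T\mathcal G)^{-1}T\big]_{ab}\Phi_b^{-1}R_0\Big).\tag{5.2}$$

We first apply this to
$$T_a^0=-\frac4{\pi L_a}\,\hat\gamma_a^*\hat\gamma_a.$$
For $\varphi=0$, the invertibility of $\Gamma_N(w)$ implies that of $1+T^0\mathcal G$, and (5.2) reduces to (2.2). By continuity, invertibility persists for small $\varphi$. We fix such a $\varphi>0$, independent of $\varepsilon$.

If $i\varphi$ is replaced by a small real $\theta$, then $\mathcal R[T^0]=U_\theta(\mathsf H_N-w)^{-1}U_\theta^{-1}$. Analytic continuation in $\theta$ therefore shows that
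$$\mathcal P^0=-\frac1{2\pi i}\oint_{\partial D'}\mathcal R[T^0]\,dw$$
is a projection of rank $\mathfrak m$ on symmetric functions, and that
$$\oint_{\partial D'}(w-\omega)\,\mathcal R[T^0]\,dw=0.\tag{5.3}$$

We turn to the true Hamiltonian. Put $\ell_n=-x_n/2\ge cn/\varepsilon$ and $\theta_n=\ell_n+i\varphi$. By (4.3), the operator
$$\mathcal H_n=e^{-2i\varphi}\Big(K+\sum_aW_{\theta_n,a}\Big)$$
is similar to $e^{-x_n}H_N(i\varphi)$. The operator $K+W_{\theta_n,a}$ is a direct integral over the momenta outside $a$, and its $T$-matrix is $t_a=t_{\theta_n}(z-K_a)$. Let $T_a^{(n)}=\Phi_at_a\Phi_a$.

Rescale the two momenta of $a$ by $A=A_a$. The fiber of $T_a^{(n)}$ becomes the two-boson operator
$$\Phi\,t_{\theta_n-\log A}(z_A)\,\Phi,\qquad z_A=-1+\frac{z+1}{A^2}.$$
The points $z_A$ stay in a compact subset of the left half-plane, so Lemma 4.2 applies uniformly. By (4.8), the scalar in (4.4) is $\tau_n=g(x_n+L_a)$.

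Define $T_a^{(\infty)}$ by the same formula (4.4), with $\psi_\infty$, $S_\infty$ and $\tau_\infty=g_\infty(L_a)$. This operator does not depend on $V$.

By (5.1), for small $\varepsilon$ the distance from $L_a$ to $(2\pi/s_0)\mathbb Z$ is bounded below by a constant $d_0>0$. Lemmas 4.2 and 4.3 then give, uniformly in $1\le n\le\infty$,
$$\tau_n=O(1),\qquad T_a^{(n)}=\tau_n\,\hat\gamma_a^*\hat\gamma_a+O(\varepsilon).\tag{5.4}$$
They also bound the fiber of $T_a^{(n)}-T_a^{(\infty)}$ by $C\min\{1,(Ae^{-\ell_n})^{2\nu}\}$. Hence
$$\big\|(T_a^{(n)}-T_a^{(\infty)})A_a^{-\delta}\big\|\le Ce^{-\delta\ell_n}\qquad(0<\delta\le2\nu).\tag{5.5}$$

The coupling $\tau_n$ is not small at the momenta of the $n-1$ deeper trimers. The next lemma controls all these decay channels at once, using the sign of an imaginary part.

**Lemma 5.1.** *Let $\varepsilon$ be small. The operators $1+T^{(n)}\mathcal G$ have uniformly bounded inverses for $1\le n\le\infty$ and $w\in\partial D'$, and*
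$$\mathcal R[T^{(n)}]=\mathcal R[T^0]+O(\varepsilon),\qquad\mathcal R[T^{(n)}]=\mathcal R[T^{(\infty)}]+O(e^{-cn/\varepsilon}).\tag{5.6}$$
*For finite $n$ one has $\mathcal R[T^{(n)}]=(\mathcal H_n-w)^{-1}$. For $n=1$, this identity and the first estimate also hold with $\varphi=0$.*

*Proof.* *1) Separation of the deeper trimers.* Let $\Lambda=e^{\pi/(4s_0)}$, let $I_n=(\Lambda^2,e^{\ell_n})$ with $\ell_\infty=\infty$, and put
$$\tau^\flat(A)=-\frac{2s_0}\pi\cot\big(s_0(\log A-i\varphi)\big).$$
We claim that
$$\tau_n=-\frac4{\pi L_a}+\mathbf 1_{I_n}(A_a)\,\tau^\flat(A_a)+O(\varepsilon).\tag{5.7}$$
There are three regions.

* For $A_a\ge e^{\ell_n}$, both $\tau_n$ and $1/L_a$ are $O(\varepsilon)$.
* For $A_a\le\min(\Lambda^2,e^{\ell_n})$, use (4.9) and the boundedness of $\cot y-1/y$ for $|y|\le2$.
* For $A_a\in I_n$, use (4.9), (5.1) and $1/L_a=O(\varepsilon)$.

The precise position of the boundary $e^{\ell_n}$ is immaterial, since $g(x)$ and $g_\infty(x-x_1)$ are both $O(\varepsilon)$ for bounded $x$. With $T_a^\flat=\mathbf 1_{I_n}\tau^\flat\hat\gamma_a^*\hat\gamma_a$, equations (5.4) and (5.7) give
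$$T^{(n)}=T^0+T^\flat+O(\varepsilon).$$

*2) Inversion of the deep part.* For real $x$ and $y>0$,
$$-\operatorname{Im}\tan(x-iy)=\frac{\sinh2y}{\cos2x+\cosh2y}\ge\tanh y.$$
Therefore
$$\operatorname{Im}\frac1{\tau^\flat}\ge\frac\pi{2s_0}\tanh(s_0\varphi)\ge\varphi.$$
Let $\mathbf 1_I=\operatorname{diag}(\mathbf 1_{I_n}(A_a))$. The operator $\mathsf G(-1)$ is self-adjoint, and $\mathbf 1_I(\mathsf G(z)-\mathsf G(-1))=O(\Lambda^{-4})$. So the bounded operator
$$\mathcal D=(\tau^\flat)^{-1}+\mathbf 1_I\mathsf G(z)\mathbf 1_I,$$
acting on the range of $\mathbf 1_I$, has imaginary part at least $\varphi/2$. Hence $\|\mathcal D^{-1}\|\le2/\varphi$, and
$$(1+T^\flat\mathcal G)^{-1}=1-\hat\gamma^*\mathbf 1_I\mathcal D^{-1}\mathbf 1_I\hat\gamma\,\mathcal G$$
is bounded uniformly in $n$ and $\varepsilon$.

*3) Decoupling.* The part of $T^0$ with $A_a>\Lambda$ is $O(\varepsilon)$. By (3.1), the part of $\mathcal G$ connecting $A_a>\Lambda^2$ with $A_b\le\Lambda$ is $O(\Lambda^{-1/16})$. Thus $T^\flat\mathcal GT^0=O(\varepsilon)$, and
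$$1+T^{(n)}\mathcal G=(1+T^\flat\mathcal G)(1+T^0\mathcal G)+O(\varepsilon).$$
This proves uniform invertibility. We also have
$$(1+T^\flat\mathcal G)^{-1}T^0=T^0+O(\varepsilon),\qquad T_a^\flat\Phi_a^{-1}R_0=O(\Lambda^{-2}),$$
the latter by (3.1). Inserting these in (5.2) gives the first estimate in (5.6).

For $n=1$ and $A\in I_1$ we have $\pi/2<s_0\log A\le\pi-c$. So no pole of $g$ is approached even if $\varphi=0$, and $T^\flat=O(\varepsilon)$ can be dropped. Step 2 is then unnecessary, and $\varphi=0$ is allowed.

*4) Convergence.* Write $T=T^{(n)}$, $T'=T^{(\infty)}$ and $\mathbf A=\operatorname{diag}(A_a)$. Then
$$(1+T\mathcal G)^{-1}T-(1+T'\mathcal G)^{-1}T'=(1+T\mathcal G)^{-1}(T-T')(1+\mathcal GT')^{-1}.$$
The operator $\mathbf A$ commutes with $T'$, and (3.1) gives $\mathbf A^\delta\mathcal G\mathbf A^{-\delta}=\mathcal G+O(\delta)$. For a small $\delta>0$ independent of $\varepsilon$, the operator $\mathbf A^\delta(1+\mathcal GT')^{-1}\mathbf A^{-\delta}$ is therefore uniformly bounded. So is $A_b^\delta\Phi_b^{-1}R_0$. The second estimate in (5.6) now follows from (5.5).

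*5) The Faddeev equations.* Let $\Psi\in H^2$ and $f=(K+\sum_aW_a-z)\Psi$. Put $F_a=\Phi_aW_a\Psi$. This belongs to $L^2$, because $\Phi_aW_a\Phi_a$ is bounded by Lemma 4.2 and $\Phi_a^{-1}\le\kappa^2$. We have
$$t_a(1+R_0W_a)=W_a,\qquad(1+R_0W_a)\Psi=R_0f-\sum_{b\ne a}R_0W_b\Psi.$$
These identities give
$$F_a+T_a^{(n)}\sum_b\mathcal G_{ab}F_b=T_a^{(n)}\Phi_a^{-1}R_0f.$$
Solving for $F$, we find $\mathcal R[T^{(n)}](\mathcal H_n-w)\Psi=\Psi$. Thus $\|(H_N^{\theta_n}-z)\Psi\|\ge c\|\Psi\|$ on $H^2$. The adjoint of $H_N^{\theta_n}-z$ is its complex conjugate, so it satisfies the same bound. Hence $\mathcal H_n-w$ is invertible, with inverse $\mathcal R[T^{(n)}]$. ∎

*Proof of Theorem 2.2.* The operators in (5.6) commute with permutations of the bosons, and we restrict them to symmetric functions. By Lemma 5.1 and (5.3), the Riesz projection $\mathcal P_n$ of $\mathcal H_n$ for $D'$ satisfies
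$$\mathcal P_n=\mathcal P^0+O(\varepsilon),\qquad(\mathcal H_n-\omega)\mathcal P_n=O(\varepsilon).$$
Projections at distance less than one have the same rank. So the spectrum of $\mathcal H_n$ in $D'$ consists of exactly $\mathfrak m$ eigenvalues $w_{n,j}=\omega+O(\varepsilon)$. The corresponding resonances of $H_N$ are $z_{n,j}=e^{x_n}w_{n,j}$. By Lemma 4.3,
$$e^{x_n}=|E_n|\big(1+O(e^{-cn/\varepsilon})\big).$$
This gives the count in (i), with $D$ the disc of half the radius of $D'$.

For $n=1$, the same argument with $\varphi=0$ yields $\mathfrak m$ discrete eigenvalues of $H_N$ in $e^{x_1}D'$. They are also eigenvalues of $H_N(i\varphi)$, so they are the $z_{1,j}$. This proves (i).

For $r\ge1$,
$$\sum_jw_{n,j}^r=\operatorname{tr}\Big(-\frac1{2\pi i}\oint_{\partial D'}w^r\,\mathcal R[T^{(n)}]\,dw\Big).$$
These operators have rank at most $\mathfrak m$, and by (5.6) they converge in norm at the rate $e^{-cn/\varepsilon}$. So do their traces, and hence the coefficients of $\prod_j(w-w_{n,j})$. Let $\lambda_j(M)$ be the roots of the limiting polynomial. After reordering and decreasing $c$,
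$$|w_{n,j}-\lambda_j(M)|\le Ce^{-cn/\varepsilon}.$$
The $w_{1,j}$ are real, so the case $n=1$ bounds $\operatorname{Im}\lambda_j(M)$. Together with $x_{n+1}-x_n=-2\pi/s_0$, this proves (ii).

Finally, the limiting traces are contour integrals of $\mathcal R[T^{(\infty)}]$, which does not involve $V$. For two admissible potentials we can use the same $D'$ and $\varphi$. This proves (iii). ∎

*Proof of Theorem 2.3.* Use the construction above with $\omega=\omega_N$. Let $f,f'$ be entire vectors for $U_\theta$, and let $w\in\partial D'$ with $\operatorname{Im}w>0$. The dilated Hamiltonians have no spectrum in the upper half-plane, so analytic continuation gives
$$\Big\langle f,\Big(K+\sum_aW_{\ell_n,a}-w\Big)^{-1}f'\Big\rangle=\big\langle U_{-i\varphi}f,\ \mathcal R[T^{(n)}]\,U_{i\varphi}f'\big\rangle.$$
By (5.6), the right side has a limit independent of $V$. The resolvent on the left has norm at most $1/\operatorname{Im}w$. By Vitali's theorem, density and taking adjoints, it converges weakly for all non-real $w$.

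The unitaries $\Omega_{\ell_n}^{\otimes N}$ and their adjoints converge strongly to limits independent of $V$. This proves the claim along the sequence $\ell_n$. Since $\ell_n+\frac12\log|E_n|\to0$ and $U_\ell$ is strongly continuous, the theorem follows. ∎

## Appendix A. On the momentum operator in the spectral representation

Here we prove Lemma 4.1. The operators constructed below satisfy $\Omega_{\theta+\ell}=U_\ell\Omega_\theta U_\ell^{-1}$, and the estimates of the lemma are invariant under dilations by powers of $2$. We may therefore assume $0\le\operatorname{Re}\theta\le\log2$.

For real $\theta$, $\Omega_\theta$ will be unitary and will intertwine $h_\theta$ with $k^2$. The identities of the lemma then extend analytically, and they imply $\Omega_\theta H^2=H^2$. We write $\Pi^\perp=1-\Pi$ and $\langle r\rangle=(1+r^2)^{1/2}$.

*1) Non-radial functions.* In this step all operators act on the range of $\Pi^\perp$. For real $\theta$, non-negativity in the $s$-wave gives $h_\theta\ge2|\mathbf y|^{-2}$, and hence $h_\theta\ge ck^2$. So $1+k^{-1}V_\theta k^{-1}$ is invertible. By Hardy's inequality, this remains true for small $|\operatorname{Im}\theta|$.

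Write $V_\theta=\varrho B_\theta\varrho$ with $\varrho=\langle\mathbf y\rangle^{-5/2}$, and put $Q(E)=\varrho(k^2-E-i0)^{-1}\varrho$. We use standard two-body scattering theory [RS, §§XI.6, XIII.7, XIII.8, XIII.13]. The family $Q(E)$ is compact, continuous on $[0,\infty)$, and vanishes at infinity.

For real $\theta$, the operator $1+B_\theta Q(E)$ is invertible. For $E>0$ this follows from the absence of embedded eigenvalues, and for $E=0$ from the preceding paragraph. So
$$M_\theta(E)=(1+B_\theta Q(E))^{-1}B_\theta$$
is uniformly bounded and analytic for small $|\operatorname{Im}\theta|$. Define, in the weak sense,
$$\Omega_\theta=1-\int_0^\infty(k^2-E-i0)^{-1}\varrho\,M_\theta(E)\,\varrho\,\delta(k^2-E)\,dE.$$
This family is bounded and analytic, because $\varrho$ is Kato smooth with respect to $k^2$. For real $\theta$ it is the unitary wave operator.

On non-radial functions we may replace $e^{i\mathbf p\cdot\mathbf y}$ by $e^{i\mathbf p\cdot\mathbf y}-1$ in the spectral density. Since $\|\varrho(e^{i\mathbf p\cdot\mathbf y}-1)\|_{L^2}\le Ck^{1/2}$, this gives $\|\varrho\,\delta(k^2-E)\varrho\|\le CE$. Consequently,
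$$\|(\Omega_\theta-1)\Pi^\perp\Delta_m\|\le C2^m.\tag{A.1}$$

Rellich's inequality $\||\mathbf y|^{-2}f\|\le C\|k^2f\|$ holds for non-radial $f\in H^2$. By the intertwining relation,
$$k^{-2}\Omega_\theta k^2=(1+k^{-2}V_\theta)\Omega_\theta$$
is bounded. By interpolation, so is $k^{-1}\Omega_\theta k$, and therefore also
$$k\Omega_\theta k^{-1}=(1+k^{-1}V_\theta k^{-1})^{-1}k^{-1}\Omega_\theta k.$$
Taking adjoints as well, we obtain
$$\|\Delta_m\Omega_\theta^{\pm1}\Pi^\perp\Delta_l\|\le C2^{-|m-l|},\qquad\|\Delta_m\Pi^\perp\mathbf q_\theta\Pi^\perp\Delta_{m'}\|\le C2^{\min(m,m')}.\tag{A.2}$$

*2) Radial functions.* Let $v_\theta$ be the radial profile of $V_\theta$. The Jost solution is $e^{ikr}j(k,r)$, where
$$j(k,r)=1+\int_r^\infty\frac{e^{2ik(t-r)}-1}{2ik}\,v_\theta(t)\,j(k,t)\,dt,\qquad k\in\mathbb R.$$
Iteration shows that $j$ is analytic in $\theta$, with
$$|j-1|\le C\langle k\rangle^{-1}\langle r\rangle^{-3},\qquad|\partial_rj|+|\partial_kj|+|\partial_k^2j|\le C.$$
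Put $F(k)=j(k,0)$. The resonance condition gives $F(0)=0$ for real $\theta$, and hence for all $\theta$. For real $\theta$, the Wronskian of the two Jost solutions at $r=0$ gives $|F(k)|\ge c|k|/\langle k\rangle$. The function $\langle k\rangle F(k)/k$ is uniformly bounded and analytic in $\theta$, so this lower bound persists for small $|\operatorname{Im}\theta|$.

Hence $\sigma(k)=-F(-k)/F(k)$ is bounded and equals $1+O(k)$. Put
$$\psi(k,r)=(2\pi)^{-1/2}\big(e^{-ikr}j(-k,r)+\sigma(k)e^{ikr}j(k,r)\big).$$
This function is bounded, vanishes at $r=0$, and satisfies $|\psi(k,r)-\psi(0,r)|\le Ck\langle r\rangle$.

Let $\Omega_\theta$ send $f\in L^2(\mathbb R_+,dk)$ to the radial function with reduced wave function $\int_0^\infty\psi(k,r)f(k)\,dk$. It is a sum of Fourier transforms with bounded multipliers and of a Hilbert–Schmidt operator. For real $\theta$ it is the unitary eigenfunction expansion of $h_\theta$.

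Define $\Omega_\infty$ by the kernel $\sqrt{2/\pi}\cos kr$ on radial functions, and as the identity on non-radial ones. The bounds above and (A.1) give
$$\|(\Omega_\theta-\Omega_\infty)\Delta_m\|\le C2^{m/2}.\tag{A.3}$$
By scaling, this proves the strong convergence $\Omega_\ell\to\Omega_\infty$.

Let $Z=k\,\Omega_\theta\Pi$. By the intertwining relation, for $|l-m'|\ge2$ the block $\Delta_lZ\Delta_{m'}$ has the kernel
$$\frac{k^2J(k,k')}{k^2-k'^2},\qquad J(k,k')=-\sqrt{\frac2\pi}\int_0^\infty\frac{\sin kr}k\,v_\theta(r)\,\psi(k',r)\,dr.$$
Here $|J|\le C\langle k\rangle^{-1}$ and $|J(k,k')-J(k,0)|\le Ck'\langle k\rangle^{-1}$. Put $J_0=J(\cdot,0)$. Hilbert–Schmidt estimates, and the trivial bound for $|l-m'|\le1$, give
$$\|\Delta_l(Z-\mathbf 1_{l>m'}J_0\gamma_0)\Delta_{m'}\|\le C2^{(l+m')/2-|l-m'|}.\tag{A.4}$$
They also give $\|Z\Delta_{m'}\|\le C2^{m'/2}$ for $m'\le0$.

*3) Proof of (4.1).* The multiplier $\hat{\mathbf p}=\mathbf p/k$ sends radial functions to non-radial ones. So
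$$\Pi\mathbf q_\theta\Pi=0,\qquad\mathbf q_\theta\Pi=\Omega_\theta^{-1}\hat{\mathbf p}Z.$$
Put $\mathbf u_\theta=\Omega_\theta^{-1}\hat{\mathbf p}J_0$. By (A.2), $\|\Delta_m\mathbf u_\theta\|\le C2^{m/2}$. By (A.2) and (A.4),
$$\Delta_m\mathbf q_\theta\Pi\Delta_{m'}=\sum_{l>m'}\Delta_m\Omega_\theta^{-1}\hat{\mathbf p}\,\Delta_lJ_0\,\gamma_0\Delta_{m'}+O(2^{\min(m,m')}).$$
The $l$-th term is $O(2^{-|m-l|+(l+m')/2})$. For $m\le m'$ the whole sum is therefore $O(2^m)$. For $m>m'$, adding the terms $l\le m'$ costs $O(2^{m'})$ and produces $\Delta_m\mathbf u_\theta\gamma_0\Delta_{m'}$.

The adjoint of the first of these bounds controls the blocks of $\Pi\mathbf q_\theta\Pi^\perp$ with $m\ge m'$. Together with (A.2), this proves (4.1).

*4) Proof of (4.2).* Define the blocks of $\mathbf q_\infty$ by $\Pi^\perp\mathbf q_\infty=\Pi^\perp\mathbf p\,\Omega_\infty$, by $\Pi\mathbf q_\infty\Pi=0$, and by symmetry. Then
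$$\Pi^\perp(\mathbf q_\theta-\mathbf q_\infty)=\Pi^\perp(\Omega_\theta^{-1}-1)\,\mathbf p\,\Omega_\theta+\Pi^\perp\mathbf p\,(\Omega_\theta-\Omega_\infty).$$
For $m,m'\le0$ both terms have blocks of size $O(2^{m+m'/2})$. This follows from (A.1), (A.3) and $\|\mathbf p\,\Omega_\theta\Delta_{m'}\|\le C2^{m'/2}$. Taking adjoints gives (4.2) for $m,m'\le0$.

By scaling, each block of $\mathbf q_\infty$ is then the limit of the corresponding block of $\mathbf q_\ell$, so it is $O(2^{(m+m')/2})$. This gives (4.2) for the remaining indices. ∎

## Appendix B. Evaluation of three integrals

Direct integration gives
$$\mathcal L(x)=\int_0^x\log(1+k^2)\,dk=x\log(1+x^2)-2x+2\arctan x,$$
$$\mathcal I(x,y)=\int_0^x\!\!\int_0^y\frac{dk\,dk'}{\sqrt{1+k^2+k'^2}}=x\operatorname{arsinh}\frac y{\sqrt{1+x^2}}+y\operatorname{arsinh}\frac x{\sqrt{1+y^2}}-\arctan\frac{xy}{\sqrt{1+x^2+y^2}}.$$
Up to errors smaller than $0.01$,
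$$\mathcal L(5)=9.04,\quad\mathcal L(20)=82.92,\quad\mathcal I(5,5)=7.38,\quad\mathcal I(5,20)=13.95,\quad\mathcal I(20,20)=33.72.$$
For $\xi_*=\mathbf 1_{[0,5]}+\mathbf 1_{[0,20]}$ we obtain
$$\int\log(1+k^2)\,\xi_*^2\,dk=3\mathcal L(5)+\mathcal L(20)<111,$$
$$\iint\frac{\xi_*(k)\,\xi_*(k')}{\sqrt{1+k^2+k'^2}}\,dk\,dk'=\mathcal I(5,5)+2\mathcal I(5,20)+\mathcal I(20,20)>68,$$
$$\int\frac{\xi_*\,dk}{\sqrt{1+k^2}}=\operatorname{arsinh}5+\operatorname{arsinh}20<6.1.$$
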